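\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}

\title[Minimal genus Seifert surfaces in open books]
{Minimal genus Seifert surfaces in open books, and the length of their codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every link with $c$ crossings has a Seifert surface of maximal
Euler characteristic which, after an isotopy of $S^3$, is a braided surface with
$O(c^2)$ bands. It is also isotopic to a polyhedral surface with $O(c^2)$
triangles. Both bounds are optimal, even for knots. We also show that the number
of strings needed for such a braided surface is not bounded by any function of
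the braid index of the link.
\end{abstract}

\maketitle

\section{Introduction}

The half-planes bounded by a line in $\R^3\subset S^3$ are the pages of the
trivial open book, and the line is its binding. P.~Cromwell \cite{Cr} used the
pages to present links. In \cite{FHK}, R.~Furihata, M.~Hirasawa and T.~Kobayashi
used them to present Seifert surfaces. From a braid they construct a flat
plumbing basket, and hence a code for the link, whose length is linear in the
size of the braid. As they point out, these surfaces are compressible, so they
never have minimal genus. In this paper, we determine how long a code must be,
in the worst case, if its surface is required to have minimal genus.

Links are oriented. A Seifert surface may be disconnected, but has no closed
components. We write $\chi(L)$ for the largest Euler characteristic of a Seifert
surface for $L$, and call a Seifert surface {\it minimal} if it attains
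$\chi(L)$. Isotopies are ambient isotopies of $S^3$, and may move the link.

\begin{dfn}
(1) Let $\Sigma\subset\R^3$ be a compact surface, possibly non-orientable, which
is a regular neighborhood of a graph $\Gamma\subset\Sigma$. We call $\Gamma$ an
{\it arc spine} if it meets the binding exactly in its vertices, its edges are
arcs in distinct pages, and $\Sigma$ is perpendicular to the binding near each
vertex. The {\it twist} of an edge is the signed number of half turns that
$\Sigma$ makes along it, relative to the normal direction of the page.

(2) An oriented surface is {\it braided} if it has an arc spine such that the
binding crosses the surface positively at every vertex and every twist is
$\pm1$. The vertices are then called {\it strings} and the edges {\it bands}.
A braided surface which is a minimal Seifert surface for its boundary is a
{\it Bennequin surface}.
\end{dfn}

Thus a braided surface consists of parallel disks joined by half-twisted bands,
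and its boundary is a closed braid. Its code is the list of the ends and signs
of the bands, in the order of their pages. L.~Rudolph \cite{Ru} showed that
every Seifert surface is isotopic to a braided one, so every link has a
Bennequin surface. We prove that $O(c^2)$ bands suffice for a link with $c$
crossings (Theorem \ref{upper}), that this is optimal (Theorem \ref{lower}), and
that the braid index gives no bound on the number of strings (Theorem
\ref{strings}).

\begin{rem}
(1) A closed $3$-braid has a Bennequin surface on three strings \cite{Be,BM}.
Hirasawa and A.~Stoimenow \cite{HS} found knots of braid index four with no
Bennequin surface on four strings. See \cite{St} for classes of links which need
no extra string. In \cite{CIKS} there are links of braid index $n+3$ for which a
minimal braid has to be stabilized $n$ times to minimize the number of negative
bands.

(2) M.~Kegel and Q.~Ren \cite{KR} gave an algorithm which lists the minimal
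Seifert surfaces of a link up to isotopy. To our knowledge, no polynomial bound
on the size of any of these surfaces was known for general links. There is no
such bound if the link is kept fixed: J.~Hass, J.~Snoeyink and W.~Thurston
\cite{HST} constructed unknotted polygons with $O(n)$ edges whose spanning disks
need exponentially many triangles in $n$.

(3) Our upper bound uses least weight surfaces, as in \cite{TW}. It also uses
M.~Lackenby's idea \cite{La} of carrying the topology of a normal surface away
from its large families of parallel disks. Claim \ref{amp} adapts the
cut-and-paste arguments of M.~Scharlemann and A.~Thompson \cite{ST} and
O.~Kakimizu \cite{Ka}. The new point is to minimize weight subject to a bound on
algebraic intersection numbers. The surface may still have exponential weight,
but it has a short spine.
\end{rem}

\section{Preliminaries and the statement of the results}

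All constants implied by $O(\cdot)$ are universal. The {\it shadow} of a subset
of $\R^3$ is its orthogonal projection to a fixed plane. We first give two
lemmas on braiding a surface efficiently.

\begin{lem}\label{twist}
Suppose $\Sigma$ has an arc spine $\Gamma$ with $m$ edges and with all valences
at most three. Let $w$ be the sum of the absolute values of the twists.

(1) After an isotopy and a subdivision, $\Gamma$ is an arc spine with $O(m+w)$
edges, each of twist $0$ or $\pm1$.

(2) If $\Sigma$ is oriented, it is isotopic to a braided surface with $O(m+w)$
bands.
\end{lem}

\begin{proof}
Let $e$ be an edge at a vertex $v$. Take a point $v'$ of the binding just above
$v$, and let $e$ end at $v'$ instead. Join $v'$ to $v$ by a short edge of twist
$j$, in a page next to that of $e$. The short edge can be pushed onto the
binding, so this move changes $\Gamma$ only by isotopy and subdivision. It adds
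$j+a$ half twists to the band along $e$, where $a$ is a universal constant. By
reflection in the plane tangent to $\Sigma$ at $v$, the same move with $v'$
below $v$ adds $j-a$ half twists. So we may perform one move of each kind, with
twists $j$ and $j'$, and subtract $j+j'$ from the twist of $e$, without changing
the isotopy class of $\Sigma$. Repeating this with $(j,j')=(\pm1,0)$ proves (1).

For (2), we first make every vertex positive. At a negative trivalent vertex,
perform the move on one edge, but put the short edge in a page between those of
the other two. This reverses the cyclic order of the three pages, and again
preserves $\Gamma$ up to isotopy. A surface near a trivalent vertex is determined
by the graph up to twisting of the three bands. So after changing three twists
by bounded amounts we recover $\Sigma$, and the vertex is now positive. A
negative vertex of valence at most two can be turned over, which changes the
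adjacent twists by $\pm1$.

Now all twists are odd, and their absolute values have sum $O(m+w)$. Reduce them
to $\pm1$ by pairs of moves with $j=j'=\pm1$. These moves create only positive
vertices.
\end{proof}

\begin{dfn}
Let $\Sigma$ be a triangulated surface with all vertices on $\partial\Sigma$. A
surface $G$ is {\it carried by $\Sigma$ with at most $r$ sheets} if it lies in a
thin $I$-bundle neighborhood of $\Sigma$, transverse to the fibers, and the
projection $G\to\Sigma$ is a simplicial immersion which is at most $r$-to-one.
\end{dfn}

\begin{lem}\label{carry}
Let $\Sigma\subset\R^3$ be a polyhedral surface made of $m$ triangles, with all
vertices on $\partial\Sigma$. Suppose the shadow of each triangle meets the
shadows of $O(1)$ others. Then an oriented surface $G$ carried by $\Sigma$ with
at most $r$ sheets is isotopic to a braided surface with $O(mr)$ bands.
\end{lem}

\begin{proof}
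The dual graph $\Gamma$ of the triangulation is a spine of $\Sigma$ with valences
at most three. After a small rotation it has a diagram with $O(m)$ crossings,
and $\Sigma$ is the flat thickening of this diagram with $O(m)$ half twists
inserted.

At each crossing choose a short subarc of the overpass. There is a simple closed
curve in the plane which contains these subarcs and the vertices of $\Gamma$, and
meets the rest of the diagram in $O(m)$ points. To find it, make the diagram
connected by auxiliary edges, take the boundary of a neighborhood of a spanning
tree, and modify this curve near each vertex and crossing. Straighten the curve
to be the binding, and lift the chosen subarcs into a third page. Then rotate
the edges into distinct pages, and make $\Sigma$ perpendicular to the binding at
the vertices. This gives an arc spine with $O(m)$ edges and total twist $O(m)$.
By Lemma \ref{twist} (1), we may suppose all twists are $0$ or $\pm1$.

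We may further suppose that $\Sigma$ is smooth and transverse to the page along
each edge of twist $0$. Along an edge of twist $\pm1$, we may suppose that it has
a single non-degenerate saddle tangency with the pages, so that the edge is a
pair of separatrices. Take $G$ along in these isotopies, and then shrink the
fibers until every sheet of $G$ is $C^2$-close to $\Sigma$. Transverse
intersections and non-degenerate saddles persist. Hence each sheet over an edge
contains an arc of the same twist, in the same or a nearby page, joining the
points where the sheet meets the binding. After a small perturbation, these arcs
give an arc spine of $G$ with $O(mr)$ edges and valences at most three. Apply
Lemma \ref{twist} (2).
\end{proof}

We now state our results.

\begin{thm}\label{upper}
There is a constant $C$ with the following property. Every non-split link with a
diagram of $c\ge1$ crossings has a minimal Seifert surface $F$ such that:

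(1) $F$ is isotopic to a braided surface with at most $Cc^2$ bands.

(2) $F$ is isotopic to a polyhedral surface in $\R^3$ with at most $Cc^2$
triangles.
\end{thm}

For a split link, one applies the theorem to each non-split part. The case $n=k$
of the next theorem shows that the exponent $2$ cannot be lowered, for bands,
strings or triangles.

\begin{thm}\label{lower}
For each $n\ge1$ and each odd $k\ge3$, there is a knot of genus $n+1$ with
$O(n+k)$ crossings with the following properties.

(1) Every Bennequin surface for it has at least $nk/2$ bands, and hence at least
$nk/2-2n-1$ strings.

(2) Every polyhedral surface isotopic to a minimal Seifert surface for it has at
least $nk/3$ triangles.
\end{thm}

\begin{thm}\label{strings}
There are non-split links $L_1,L_2,\ldots$ with nine components and bounded braid
index, such that the number $s$ of strings of any Bennequin surface for $L_n$
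satisfies $s^4\ge n-15$.
\end{thm}

\begin{rem}
By T.~Ito \cite{It}, a non-split link of braid index $b$ has crossing number at
most $2b(b-\chi(L))$. So Theorem \ref{upper} bounds the number of strings by a
polynomial in $b$ and $\chi(L)$. Theorem \ref{strings} shows that $\chi(L)$ cannot
be omitted. We do not know whether Theorem \ref{strings} has an analogue for
knots.
\end{rem}

\section{Proof of Theorem \ref{upper}}

Let $L$ be a non-split link with a diagram of $c$ crossings.

\begin{claim}\label{tri}
There are a manifold $M\subset\R^3$, obtained from a ball by removing an open
regular neighborhood of $L$, a linear triangulation $\T$ of $M$, and a Seifert
surface $S_0\subset M$ transverse to $\T$, such that:

(a) $\T$ has $O(c)$ simplices, and the shadow of each meets the shadows of $O(1)$
others.

(b) Each edge of $\T$ meets $S_0$ in $O(c)$ points and $\partial S_0$ in at most
one point, and $\chi(S_0)\ge-c$.
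\end{claim}

\begin{proof}
The diagram is a connected graph in $S^2$. Triangulate each region in a zigzag
pattern, and subdivide a bounded number of times. This gives a triangulation of
$S^2$ with $O(c)$ triangles and bounded valences, in which the Seifert circles
are disjoint edge cycles. Delete a triangle away from the diagram. By F\'ary's
theorem, we can draw the rest with straight edges in a planar triangle $\Delta$.

Carry out Seifert's algorithm in the interior of $\Delta\times I$. Hang a vertical
annulus from each Seifert circle, and close it with a horizontal disk, placing
outer disks lower than inner ones. Then add the half-twisted bands. In the prism
over each triangle of $\Delta$, the surface consists of $O(c)$ linear pieces,
while $L$ and a collar of $L$ in the surface consist of $O(1)$ pieces. Subdivide
the prisms compatibly, each into $O(1)$ simplices, so that $L$ and this collar
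are subcomplexes. Remove a thin second derived neighborhood of $L$ to obtain $M$.
After one more subdivision, the boundary of the surface is a full subcomplex of
$\partial M$. Pushing the surface slightly to its positive side gives $S_0$.
\end{proof}

Fix a thin product neighborhood of $\partial S_0$ in $\partial M$. A {\it spanning
surface} is a properly embedded oriented surface $F\subset M$, transverse to
$\T$, such that:

(i) $\partial F$ is a parallel copy of $\partial S_0$ in this neighborhood, so it
meets each edge at most once.

(ii) Each closed component of $F$ has components of $L$ on both sides.

\noindent
Since $L$ is non-split, $F$ has no sphere components and no compressible torus
components. In particular $\chi(F)\le\chi(L)$. If equality holds, then $F$ is
incompressible, hence $\pi_1$-injective, and its non-closed components form a
minimal Seifert surface.

The {\it weight} of $F$ is the number of its points on the edges of $\T$. Its
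{\it amplitude} $a(F)$ is the maximum of $|F\cdot J|$, where $J$ ranges over the
subintervals of edges and the dot denotes algebraic intersection number. The
amplitude does not increase when we delete a block of consecutive points from an
edge, provided that the block has algebraic sum zero or lies at an end of the
edge.

Suppose a surface satisfies (i), and a closed component bounds a region of $S^3$
missing $L$. Delete this component and all components in the region. The deleted
points form blocks of the kinds just described. By repeating this we arrive at a
spanning surface. We call this process {\it cleaning}. It increases neither
weight nor amplitude, and it lowers $\chi$ by at most twice the number of sphere
components.

\begin{claim}\label{amp}
There is a spanning surface with Euler characteristic $\chi(L)$ and amplitude
$O(c)$.
\end{claim}

\begin{proof}
Let $S$ be a spanning surface with $\chi(S)<\chi(L)$. We find a spanning surface
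with larger Euler characteristic and amplitude at most $a(S)+1$. This suffices,
since $a(S_0)=O(c)$ and $\chi(L)-\chi(S_0)\le c+1$.

Consider surfaces $F$ which satisfy (i), have no sphere components, are
transverse to $S$ with $\partial F\cap\partial S=\emptyset$, and have
$\chi(F)>\chi(S)$. Both $F$ and $S$ are dual to the linking number with $L$. So
there is a locally constant function $u\colon M-(F\cup S)\to\Z$ which changes by
$F\cdot J-S\cdot J$ along each path $J$. Call $\max u-\min u$ the {\it spread} of
$F$. It is enough to find $F$ of spread one and then clean it.

If $S$ is compressible, push it off itself to the side of a compressing disk,
and compress the copy. This gives such an $F$. So suppose $S$ is incompressible.
Choose $F$ with the fewest circles in $F\cap S$ and, subject to this, the least
spread. No circle bounds a disk in $S$ or in $F$. Otherwise some circle would
bound a disk in $S$, and we could surger $F$ along an innermost such disk and
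discard the sphere, if one arises.

If $F\cap S\ne\emptyset$, add a constant to $u$ so that its values around one
circle are $-1,0,1,0$. If $F\cap S=\emptyset$ and the spread exceeds one, arrange
that $u$ takes both positive and negative values. Cut $F$ and $S$ along $F\cap S$.
Call a piece {\it upper} if $u\ge0$ on both of its sides, and {\it lower}
otherwise. Let $F_+$ consist of the upper pieces of $F$ and the lower pieces of
$S$, the latter pushed to the negative side of $S$. Let $F_-$ consist of the lower
pieces of $F$ and the upper pieces of $S$, the latter pushed to the positive side.

These are embedded oriented surfaces. They satisfy (i), because on each boundary
torus the two curves are both upper or both lower. They have no sphere
components, and
$$\chi(F_+)+\chi(F_-)=\chi(F)+\chi(S)>2\chi(S).$$
If $F\cap S\neq\emptyset$, both meet $S$ in fewer circles than $F$ does. Otherwise
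both miss $S$, and their spreads $\max u$ and $-\min u$ are smaller than that of
$F$. In either case one of them contradicts the choice of $F$.
\end{proof}

Fix an integer $h\ge 1$ with $h=O(c)$ which bounds the amplitude in Claim
\ref{amp}. Among the spanning surfaces with $\chi(F)=\chi(L)$ and $a(F)\le h$,
choose $F$ of least weight.

We may suppose that $F$ is normal. Indeed, the usual normalization procedure
\cite[Chapter 3]{Ma} consists of three operations. The first is surgery along a
disk missing the edges. It creates at most one sphere, so after cleaning all our
conditions still hold. The second is deletion of closed components inside a
tetrahedron, which is part of cleaning. The third cancels two adjacent points of
opposite signs on an edge. By (i) this edge is not in $\partial M$, so the
operation would preserve our conditions and reduce the weight. Hence it does not
occur.

A {\it gap} is a segment of an edge between consecutive points of $F$ which lies
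on the positive side of $F$ at both ends. A {\it strip} is a rectangle in a face
between adjacent parallel normal arcs which lies on the positive side of both.
The other two sides of a strip are gaps. The union $X$ of all gaps and strips is
an $I$-bundle over a graph.

\begin{claim}\label{gap}
Every loop in $X$ is null-homotopic in $M$.
\end{claim}

\begin{proof}
Otherwise, over some embedded cycle of the graph there is an annulus or M\"obius
band $A\subset X$ whose core is not null-homotopic. The square of the core is not
null-homotopic either, since link groups are torsion-free. We have
$A\cap F=\partial A$, and $A$ lies on the positive side of $F$. Let $N$ be a thin
regular neighborhood of $A$ in $M$ cut along $F$. Replace the one or two annuli
$N\cap F$ by the one or two annuli forming the rest of $\partial N$.

The new surface is oriented and has the same Euler characteristic. It has no
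sphere components, because the cores of the new annuli are not null-homotopic.
On the edges, we have only deleted the ends of the gaps in $A$. So the weight has
dropped and the amplitude has not increased. After cleaning, this contradicts the
choice of $F$.
\end{proof}

Let $F^\circ$ be the union of the non-closed components of $F$.

\begin{claim}\label{spine}
The surface $F^\circ$ collapses to a graph $\Gamma$ made of normal arcs, with
$O(h)$ arcs in each face of $\T$.
\end{claim}

\begin{proof}
Call a normal arc {\it deep} if at least $h$ arcs parallel to it lie on its
positive side. Let $\alpha_0$ be deep, and let $\alpha_1,\ldots,\alpha_h$ be the
next arcs on that side. Since $a(F)\le h$, these $h+1$ arcs do not all have the
same transverse orientation. At the first change of orientation there is a strip.
Slide $\alpha_0$ across the face into this strip. Each endpoint of $\alpha_0$ then
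moves along its edge, in the positive direction, to the first gap it meets. This
motion depends only on the endpoint. So the slides fit together to a homotopy of
the union of all deep arcs into $X$. By Claim \ref{gap}, every loop of deep arcs
is null-homotopic in $M$, and hence in $F$.

Let $\Gamma'$ be the union of the boundaries of those normal disks of $F^\circ$
which have a side that is not deep. A family of parallel arcs has at most $2h$
members that are not deep, so $\Gamma'$ has $O(h)$ arcs in each face. By (i), it
contains $\partial F^\circ$. A loop in $F^\circ-\Gamma'$ lies either in one normal
disk or in a union of normal disks all of whose sides are deep. It is therefore
null-homotopic in $F^\circ$.

Hence every frontier circle of a regular neighborhood of $\Gamma'$ bounds a disk
in $F^\circ$. Removing the maximal such disks leaves a neighborhood of the union
$\Gamma''$ of the components of $\Gamma'$ which meet $\partial F^\circ$. So
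$F^\circ-\Gamma''$ consists of open disks. Collapsing these one at a time, starting
from $\partial F^\circ$, gives $\Gamma\subset\Gamma''$.
\end{proof}

Thus $F^\circ$, extended slightly beyond $\partial M$, is isotopic to a thin
regular neighborhood $G$ of $\Gamma$ in it. The graph $\Gamma$ has $O(ch)=O(c^2)$
edges. Each normal disk can be made of at most two flat triangles, and by Claim
\ref{tri} (a) only $O(1)$ normal disks meet at a point. So $G$ can be made of
$O(c^2)$ triangles. This proves Theorem \ref{upper} (2).

For (1), take a thin cylinder $D^2\times I$ around the part of each edge which
meets $F$, fibered by segments parallel to the edge. For each family of parallel
normal arcs, take a thin slab around a rectangle in the face containing the
family, fibered across the arcs. The surface $G$ lies in the union of these sets,
transverse to the fibers. Each slab is attached to two cylinders along rectangles
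in $\partial D^2\times I$. Slide these rectangles slightly sideways, taking $G$
along, until their images in $\partial D^2$ are disjoint. Then thicken the slabs
to the full height of the cylinders.

The union is now an $I$-bundle over a surface $\Sigma$, which has one disk for
each cylinder and one band for each slab. We can build $\Sigma$ from $O(1)$
triangles near each face of $\T$, with all vertices on $\partial\Sigma$. By Claim
\ref{tri} (a), it satisfies the hypothesis of Lemma \ref{carry} with $m=O(c)$. By
Claim \ref{spine}, it carries $G$ with $O(h)$ sheets. So $G$ is isotopic to a
braided surface with $O(c^2)$ bands, and Theorem \ref{upper} is proved. \qed

\section{Examples}

In this section, we construct the links of Theorems \ref{lower} and
\ref{strings}. Two standard cut-and-paste lemmas will give us control over all
of their minimal Seifert surfaces.

\begin{lem}\label{off}
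Let $E_1,\ldots,E_r\subset S^3$ be disjoint exteriors of hyperbolic knots, and let
$W$ be the closure of their complement. If a non-split link $L$ has a Seifert
surface in $W$, then every minimal Seifert surface $F$ for $L$ can be moved into
$W$ by an isotopy fixing $L$.
\end{lem}

\begin{proof}
Minimize the number of circles in which $F$ meets the tori $\partial E_i$. As $F$
is incompressible and $L$ is non-split, the circles are essential on the tori. So
no component of $F\cap E_i$ is a disk. No circle bounds a disk component of
$F\cap W$ either. Otherwise a neighborhood of this disk and $E_i$ would be a ball
missing $L$, and moving $F$ off the ball would remove circles.

The circles on $\partial E_i$ cancel in homology, since loops in $E_i$ have linking
number zero with $L$. So we can close up $F\cap W$ by annuli near the tori. The
result has no sphere components, and its Euler characteristic is
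$\chi(F)-\sum\chi(F\cap E_i)$. By minimality, each $F\cap E_i$ consists of
incompressible annuli. These are boundary parallel, so there are none.
\end{proof}

\begin{lem}\label{annulus}
Let $Y\subset S^3$ be the complement of a possibly empty link. Let $L\subset Y$ be
a link, and let $A\subset Y$ be an annulus component of some Seifert surface for
$L$. Let $D$ be a disk with interior in $Y$, which meets $A$ transversely in a
spanning arc $\alpha$ and meets $L$ only in $\partial\alpha$. If a Seifert surface
$F\subset Y$ for $L$ misses $\partial D$ and is incompressible in $Y-L$, then
$\partial A$ bounds an annulus component of $F$.
\end{lem}

\begin{proof}
There is exactly one arc in $F\cap D$, and it is isotopic to $\alpha$ in $D$
relative to its ends. So we can make $F$ agree with $A$ near $\alpha$. All Seifert
surfaces induce the same framing of $L$. Hence we can make $F$ agree with $A$ on a
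neighborhood of $\alpha\cup\partial A$. The frontier of this neighborhood bounds a
disk in $A$, and therefore bounds a disk in $F$.
\end{proof}

\subsection*{Proof of Theorem \ref{lower}}

Let $P\cup Q\cup U$ be the Borromean rings. The component $P$ bounds a
once-punctured torus $R$ missing $Q\cup U$, on which the linking numbers with $Q$
and $U$ form a basis of $H^1(R)$. The component $U$ bounds a disk $D_U$ missing
$P$. Let $A$ be a thin annulus with core $Q$, and let $N$ be a thin solid torus
about $P$. Take parallel copies $R_1,\ldots,R_n$ of $R$, with boundaries
$P_1,\ldots,P_n\subset N$.

Attach bands to $A\cup R_1\cup\cdots\cup R_n$, respecting orientations, as follows.
The band $\beta_0$ joins the two components of $\partial A$, and $\beta_1$ joins $A$
to $R_1$. These two are chosen independently of $n$. For $2\le i\le n$, a short
half-twisted band $\beta_i\subset N$ joins $R_{i-1}$ to $R_i$. The result $F_0$ has
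genus $n+1$ and connected boundary.

For $0\le i\le n$, let $D_i$ be a small disk which meets $F_0$ in a cocore
$\alpha_i$ of $\beta_i$. Let $D_{n+1}$ be a small disk which meets $F_0$ in a
spanning arc of $A$. We take these disks disjoint from one another and from
$D_U$. Put $Z_i=\partial D_i$, and let $W$ be the exterior of the unlink
$U\cup Z_0\cup\cdots\cup Z_{n+1}$.

Let $J$ be the pretzel knot with $k$ columns of three crossings, all of the same
sign. A column of three crossings imposes the same condition on Fox
$3$-colorings as a column with none. So the space of $3$-colorings of $J$ has
dimension $k$, and the bridge number of $J$ is at least $k$. By \cite{Me}, $J$ is
hyperbolic, since it has a prime reduced alternating diagram and is not a
$(2,q)$-torus knot.

Glue to $W$ the exterior $E$ of $J$ along $U$, and a figure-eight knot exterior
$E_i$ along each $Z_i$, exchanging meridians and longitudes. The result is again
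$S^3$. Let $K$ be the knot $\partial F_0$ in this new sphere. It is obtained by
tying the $O(1)$ strands through $D_U$ into $J$, and the two strands through each
$D_i$ into a figure-eight knot. If we draw the $P_i$ as concentric circles, only
$O(1)$ other strands cross them. So $K$ has a diagram with $O(n+k)$ crossings.

In the next claim we work in the original sphere. Put $Y=S^3-(U\cup Z_{n+1})$ and
$L'=\partial A\cup P_1\cup\cdots\cup P_n$.

\begin{claim}\label{tori}
Let $G$ have the largest Euler characteristic among the Seifert surfaces for $L'$
in $Y$. Then $G$ is incompressible in $Y-L'$. It consists of an annulus bounded by
$\partial A$ and once-punctured tori bounded by $P_1,\ldots,P_n$. Each of these
tori contains a loop which has odd linking number with $U$.
\end{claim}

\begin{proof}
We have $\chi(G)\ge-n$, and $G$ is incompressible by maximality. Lemma
\ref{annulus} gives the annulus. The other components miss a component $Q'$ of
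$\partial A$. Let $f\colon S^3-(Q'\cup U)\to S^1\times S^1$ induce the two linking
numbers and be constant on $N$. Then $f$ has a degree on each oriented surface
with boundary in $N$. The second homology of the domain is generated by a sphere.
So the degree depends only on the class of the boundary in $H_1(N)=\Z$. By
evaluating on $R$, we may suppose that it equals this class.

Let $G'$ be a component of $G$ bounded by $m$ of the $P_i$. Each component of
$G'-\operatorname{int}N$ is a connected surface in the solid torus
$S^3-\operatorname{int}N$. Its relative homology class is thus zero or primitive,
and its degree is $0$ or $\pm1$. The degrees have sum $m$, so at least $m$ of these
components have non-zero degree, and hence positive genus. Therefore
$\chi(G')\le2-3m\le-m$. Since $\chi(G)\ge-n$, we get $m=1$, and $G'$ has genus one.
Finally $f|G'$ has degree one, so it is onto in first homology.
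\end{proof}

Let $F$ be any minimal Seifert surface for $K$. By Lemma \ref{off}, we may suppose
$F\subset W$, and view $F$ in the original sphere. As in Lemma \ref{annulus}, we
may suppose that $F$ agrees with $F_0$ near $\alpha_0,\ldots,\alpha_n$. Cutting $F$
along these arcs gives a surface $G$, whose boundary is isotopic to $L'$ in $Y$.
We have $\chi(G)\ge\chi(F_0)+n+1=-n$. So Claim \ref{tori} applies to $G$, and $K$
has genus $n+1$. Let $b_1,\ldots,b_n$ be the loops given by the claim.

\begin{claim}\label{wrap}
Let $\gamma\subset W$ be a knot which is homotopic in $W$ to a loop in $F$
representing $[b_1]+\cdots+[b_n]\in H_1(F;\Z/2)$. Then $\gamma$ meets every
meridian disk of the solid torus $S^3-\operatorname{int}E$ in at least $n$ points.
\end{claim}

\begin{proof}
For $1\le i\le n$, the interior of $D_i$ lies in $Y-\partial G$. So each circle of
$F\cap D_i$ bounds a disk in $G$, and we may take the $b_j$ to miss these disks.
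The arcs $\alpha_1,\ldots,\alpha_n$ each separate $F$. Hence $F$ lifts to the
universal cover of $S^3-(Z_1\cup\cdots\cup Z_n)$.

The lifts of $D_1,\ldots,D_n$ cut this cover into fundamental domains, each of
which contains one lift of $D_U$. A path in $F$ from the annulus to $b_i$ crosses
$D_1,\ldots,D_i$ in turn. So in a lift of $F$, the loops $b_1,\ldots,b_n$ lie in
$n$ distinct domains. Let $U_1,\ldots,U_n$ be the lifts of $U$ in these domains.
The corresponding lift $\tilde\gamma$ of $\gamma$ is a closed curve which has odd
linking number with each $U_i$. As the cover is simply connected, $\tilde\gamma$
meets every singular disk bounded by $U_i$. It follows that $\gamma$ has at least
$n$ intersections with every singular disk in $W$ bounded by a longitude of $U$.

Now let $\Delta$ be a meridian disk, transverse to $\gamma$ and to the tori
$\partial E_i$. Its boundary is a longitude of $U$. Let $\delta$ be $\partial\Delta$
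or a circle in which $\Delta$ meets these tori. We show that $\delta$ bounds a
singular disk in $W$ which meets $\gamma$ no more often than the subdisk of
$\Delta$ bounded by $\delta$ does. The case $\delta=\partial\Delta$ then proves the
claim.

We use induction, starting from the innermost circles. The assertion is clear if
$\delta$ is trivial on its torus. Otherwise consider the planar piece of $\Delta$
just inside $\delta$. If it lies in $W$, cap off its inner boundary circles by
induction. If it lies in $E_i$, then some inner boundary circle is essential on
$\partial E_i$, since this torus is $\pi_1$-injective in $E_i$. That circle is
parallel to $\delta$, and we use its singular disk.
\end{proof}

We now use H.~Schubert's theorem \cite{Sc} (see also \cite{Sch}): if a knot lies
in a solid torus with knotted core $J$, and meets each meridian disk at least $n$
times, then its bridge number is at least $n$ times that of $J$. So in the new
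sphere, every $\gamma$ as in Claim \ref{wrap} has bridge number at least $nk$.

Suppose that, after an isotopy, $F$ has a spine made of $m$ straight segments. The
class $[b_1]+\cdots+[b_n]$ is represented by a subgraph with even valences. Double
all the other segments, take an Euler circuit, and perturb its vertices. This
gives a knot $\gamma$ as in Claim \ref{wrap}, with at most $2m$ edges and hence at
most $m$ local maxima. So $m\ge nk$. The spine of a braided surface can be made of
two segments for each band. A polyhedral surface has a spine with at most three
segments for each triangle. Theorem \ref{lower} follows. \qed

\subsection*{Proof of Theorem \ref{strings}}

We start afresh with the notation. Let $\Sigma$ be a Heegaard torus of $S^3$. Let
$Q_1,Q_2$ be the cores of the two solid tori, each with a small figure-eight knot
tied in it. Let $A_i$ be a thin annulus with $Q_i\subset\partial A_i$. Let $Y$ be
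the exterior of $Q_1\cup Q_2$, so that $H_1(\Sigma)\to H_1(Y)$ is an isomorphism.

Take a graph in $\Sigma$ with two vertices and three edges joining them, whose
complement is a disk. Let $D_1,D_2\subset\Sigma$ be small disks about the vertices.
Put $S=\Sigma-\operatorname{int}(D_1\cup D_2)$, with oriented boundary
$C_1\cup C_2$. Along the $j$th edge, place a thin disk $\Delta_j$ perpendicular to
$\Sigma$, reaching just inside $D_1$ and $D_2$. Then $\Delta_j$ is pierced once by
$C_1$ and once by $C_2$. Orient the circles $K_j=\partial\Delta_j$ so that all three
pass upward through $D_1$, and hence downward through $D_2$. Let $N_i$ be a thin
solid torus about $C_i$.

Apply Alexander's braiding procedure away from $D_1\cup D_2$. Since the strands
cross each $D_i$ in one direction, we can make
$K_1\cup K_2\cup K_3\cup\partial A_1\cup\partial A_2$ a closed braid so that $D_1$
and $D_2$ are small disks in distinct pages. Define a knot $C_i^n\subset N_i$ as
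follows. Take a helix which turns $n$ times in the direction of $C_i$ while
advancing through the pages, and close it by a short arc on its outer side. Put
$$L'=K_1\cup K_2\cup K_3\cup C_1^n\cup C_2^n,\qquad
L_n=L'\cup\partial A_1\cup\partial A_2 .$$
Only the two short arcs run backwards. Each can be dragged along a page and thrown
over the binding, which adds one string. So the braid index of $L_n$ is bounded.

The link $L_n$ is non-split. Indeed, by linking numbers, a splitting sphere would
bound a ball in $Y$ containing $L'$. In the universal abelian cover of $Y$, curves
in different lifts of this ball have linking number zero. But non-zero linking
numbers join all the lifts of the components of $L'$ into one infinite family.

Let $f\colon Y\to\Sigma$ induce the inverse of $H_1(\Sigma)\to H_1(Y)$, and be
constant on each of $N_1$, $N_2$ and thin solid tori $N(K_j)$. An oriented surface
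in $Y$ with boundary in these five solid tori has a {\it degree} under $f$. Let
$\eta$ be an arc from $Q_1$ to $Q_2$ which crosses $\Sigma$ once and misses the
solid tori, the $D_i$ and the $\Delta_j$. With a suitable orientation of $\eta$, the
degree is the intersection number with $\eta$, because the two agree on the
generators $\Sigma,D_i,\Delta_j$ of the relative homology. A torus of non-zero
degree is $\pi_1$-injective in $Y$.

Let $F$ be any minimal Seifert surface for $L_n$. By Lemma \ref{off}, we may
suppose it misses the two figure-eight knot exteriors through whose holes $A_1$
and $A_2$ pass. By Lemma \ref{annulus}, it then consists of annuli bounded by
$\partial A_1$ and $\partial A_2$, and a Seifert surface $F_1\subset Y$ for $L'$. Any
Seifert surface for $L'$ in $Y$ can be moved off $A_1\cup A_2$. So $F_1$ has the
largest Euler characteristic among them. Let $d$ be its degree. The theorem
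follows from the next two claims.

\begin{claim}
If $F$ is isotopic to a braided surface with $s$ strings, then $|d|\le s^4$.
\end{claim}

\begin{proof}
Cap off $F_1$ by abstract disks, to get a closed surface $\hat F_1$. The linking
numbers with $Q_1$ and $Q_2$ define classes $q_1,q_2\in H^1(\hat F_1)$, and $d$ is
their cup product up to sign.

Put $F$ in braided position. In the complement of $F_1$, the curve $Q_i$ is
isotopic to the cycle in the spine of the $i$th annulus. This cycle has at most
$s$ edges. Each edge cuts a half-disk off its page, and the signed sum of these
half-disks is a $2$-chain bounded by the cycle. No band of $F_1$ lies in these
pages. So each half-disk meets $F_1$ only in radii of the disks at the vertices,
at most one in each disk.

Extend these radii to the centers of the capping disks. We get a cycle dual to
$q_i$, which consists of at most $s^2$ paths joining centers of disks. The two
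cycles meet only at centers. A center at which $p_1$ paths of the first cycle and
$p_2$ of the second end contributes at most $p_1p_2/4$ to the absolute value of
their intersection number. Hence $|d|\le(2s^2)^2/4$.
\end{proof}

\begin{claim}
We have $|d|\ge n-15$.
\end{claim}

\begin{proof}
Let $X$ be $Y$ with the interiors of the five solid tori removed. Regard $S$ as a
surface in $X$, and let $\Delta$ be the union of the three pairs of pants
$\Delta_j\cap X$. The oriented cut-and-paste sum $nS+\Delta$ is dual to the linking
number with $L'$, and has Euler characteristic $-2n-3$. On each of the five tori,
its boundary consists of coherently oriented parallel curves which are non-zero in
$H_1(X)$. Let $\mathcal G$ be the set of oriented surfaces in $X$ which have this
boundary, up to isotopy, and have no sphere components. It contains $nS+\Delta$.

{\it Step 1: passing from $F_1$ to a member of $\mathcal G$.}
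Remove by surgery the circles of $F_1\cap\partial N_i$ which are trivial on
$\partial N_i$. By the maximality of $\chi(F_1)$, each surgery splits off a sphere,
which we discard. This does not change the degree. The remaining circles have the
slope of $\partial(nS+\Delta)$. So neither $F_1\cap X$ nor $F_1\cap N_i$ has a disk
component. Successively join adjacent circles of opposite orientations by annuli
pushed into $X$. This turns $F_1\cap X$ into a surface $G\in\mathcal G$ of degree
$d$.

Any member of $\mathcal G$ can be completed to a surface bounded by $L'$, without
sphere components, by adding $F_1\cap(N_1\cup N_2)$ and the same annuli pushed into
the $N_i$. So $G$ maximizes $\chi$ in $\mathcal G$, and $\chi(G)\ge-2n-3$.

Every torus component of $G$ has degree zero. Indeed, it contains some of the added
annuli, and their cores are null-homotopic in $Y$. If the torus were
$\pi_1$-injective, these cores would bound disks in it, and an innermost one would
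give a disk component of $F_1\cap X$.

{\it Step 2: subtracting $\Delta$.}
Put $\partial G$ and $\partial\Delta$ in minimal position. Remove by surgery on $G$
the circles of $G\cap\Delta$ which are trivial in $\Delta$. By maximality, each
surgery creates a sphere, which we discard. This either preserves the topological
types and degrees of all components, or deletes a torus. The remaining circles are
non-zero in $H_1(X)$, so they bound disks in neither surface.

Let $H$ be the oriented sum of $G$ and $-\Delta$. It has degree $d$, and
$\chi(H)\ge-2n-6$. Its boundary consists of $n$ coherent longitudes on each
$\partial N_i$ and two longitudes on each $\partial N(K_j)$. It has no disk or sphere
components. Curves in $\Delta$ are null-homotopic in $Y$, so the argument of Step 1
shows that every torus component of $H$ has degree zero.

{\it Step 3: counting sheets.}
The class of $H$ in $H_2(X,\partial X)$ is $n[S]$. So we can label the components of
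$X-H$ by $\Z/n$, in such a way that the label increases by one across $H$. Let $H_j$
be the union of the components of $H$ between the labels $j-1$ and $j$. Each $H_j$
has one longitude on each $\partial N_i$. Since $H\cdot\eta=d$, at least $n-|d|$ of
the $H_j$ have $H_j\cdot\eta=0$. At least $n-6$ of the $H_j$ miss the tori about
$K_1,K_2,K_3$, and we call these {\it good}.

Let $H_j$ be good. After an isotopy, its boundary meets each pair of pants of
$\Delta$ in two points, one on $\partial N_1$ and one on $\partial N_2$. So $H_j$
meets each pair of pants in an arc joining these points. The three arcs lie in one
component $R$ of $H_j$, and they are homotopic to the three edges of our graph in
$\Sigma$. Hence $H_1(R)\to H_1(Y)$ is onto, while both curves of $\partial R$ map to
zero. So $R$ has positive genus, and $\chi(H_j)\le-2$.

If $\chi(H_j)=-2$, then $R$ has genus one and degree $\pm1$, and the other components
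of $H_j$ are tori, of degree zero. Therefore a good $H_j$ with $H_j\cdot\eta=0$ has
$\chi(H_j)\le-4$. Summing over $j$, we get
$$2n+6\ \ge\ -\chi(H)\ \ge\ 2(n-6)+2(n-|d|-6),$$
that is, $|d|\ge n-15$.
\end{proof}

This completes the proof of Theorem \ref{strings}.

\end{document}
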